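\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}[1]{\overline{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ER}{\textsf{ER}}
\newcommand{\RB}{\textsf{Res+BVA}}

\title{Bounded Variable Addition Has the Power of Extended Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State-of-the-art SAT solvers introduce new variables through \emph{Bounded Variable Addition} (BVA). Existing theory measures how many clauses BVA saves. We determine how much it can shorten proofs. We show that resolution with weakening, interleaved with BVA, is polynomially equivalent to extended resolution, and hence to DRAT. This holds although BVA has no rule for stating a definition and every BVA step must reduce the number of clauses. We also show that a CDCL solver with first-UIP learning that applies BVA to its learned clauses polynomially simulates extended resolution, once its input is conjoined with a fixed satisfiable formula of linear size that is of no help to resolution. In contrast, BVA on binary clauses shortens resolution proofs by at most a polynomial factor, and so does every other 2-CNF reencoding of binary clauses. Finally, BVA used only as a preprocessor lies strictly in between: it can give an exponential speedup, but it cannot make the pigeonhole principle easy.
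\end{abstract}

\section{Introduction}

With ideal heuristics, conflict-driven clause learning (CDCL) is exactly as strong as resolution~\cite{PD,AFT}. It therefore needs exponential time on formulas as simple as the pigeonhole principle~\cite{Haken}. The classical remedy is \emph{extended resolution} (\ER)~\cite{Tseitin}, which allows a proof to define new variables. \ER{} has short proofs of the pigeonhole principle~\cite{Cook}, it is equivalent to the DRAT format in which solvers certify their answers~\cite{KRH}, and no superpolynomial lower bound is known for it. Bringing this strength to solvers is a long-standing goal, usually pursued by adding an extension rule to CDCL~\cite{AKS,Huang}.

The way of introducing variables that solvers have actually adopted was designed for another purpose. \emph{Bounded Variable Addition} (BVA)~\cite{MHB} compresses a formula by factoring out a repeated pattern. It was behind the winner of the 2023 SAT Competition~\cite{HGH}, and it is now part of \textsf{CaDiCaL} and \textsf{Kissat}. With the aim of understanding its power and limitations, Przybocki, Subercaseaux, and Heule~\cite{PSH} characterized the encodings that BVA can produce from a 2-CNF formula and proved sharp bounds on their size. Their results, like related work on encodings~\cite{Sub,KPS}, count clauses. A smaller formula need not be an easier one, so the following question remains:
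\begin{quote}
\emph{How much stronger does BVA make a SAT solver?}
\end{quote}

It is known that \ER{} can simulate a BVA step~\cite{HGH}. The converse meets a basic obstacle. To define $y \leftrightarrow (a \land b)$, BVA would have to factor $(\n a \lor \n b \lor a)$ and $(\n a \lor \n b \lor b)$. These are tautologies, which solvers do not store and clause learning does not produce. What BVA can do is place a new variable somewhere between a sufficient condition and a necessary one, with no guarantee that the two coincide. In this paper, we show how to overcome this obstacle, and we identify the settings in which BVA is provably weak.

\subsection*{Our Results}

As in~\cite{PSH}, we abstract away the heuristics that select BVA steps. We keep the restrictions that implementations place on a step: one side of the pattern consists of single literals, the clauses of the pattern are present in the formula, and the step reduces the number of clauses. Our main result is that such steps, applied to derived clauses, give the full strength of \ER.

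\begin{theorem}[Informal]\label{thm:i-er}
Resolution with weakening and BVA is polynomially equivalent to extended resolution.
\end{theorem}

\noindent
Theorem~\ref{thm:i-er} holds for every input formula, but its proof adds weakened clauses, which a solver would not learn. Our second result concerns a solver that propagates eagerly and learns only first-UIP clauses from conflicts.

\begin{theorem}[Informal]\label{thm:i-cdcl}
For every $n$ there is a satisfiable formula $\Sigma_n$ with $O(n)$ clauses such that the following holds for all formulas $F$ on $n$ variables. CDCL with BVA on learned clauses can refute $F \land \Sigma_n$ in time polynomial in the size of $F$ and of its shortest \ER{} refutation, whereas $F \land \Sigma_n$ is no easier than $F$ for resolution.
\end{theorem}

\noindent
This is an \emph{effective} simulation in the sense of~\cite{HBPV}. As with the variable extensions of Buss, Hoffmann, and Johannsen~\cite{BHJ}, the added formula depends only on the variables of $F$.

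Next, we turn to limitations. On competition benchmarks, most of the clauses saved by BVA are binary~\cite{PSH}. We show that these savings never yield more than a polynomial gain in proof size.

\begin{theorem}[Informal]\label{thm:i-binary}
BVA on binary clauses, whether applied before or during the search, shortens resolution refutations by a factor of at most $O(n^4)$.
\end{theorem}

\noindent
The same argument covers all 2-CNF encodings of binary clauses, including those that BVA cannot construct. Finally, we locate BVA in its usual role as a preprocessor.

\begin{theorem}[Informal]\label{thm:i-pre}
BVA preprocessing can shorten resolution refutations exponentially. However, the pigeonhole principle remains exponentially hard for resolution after any BVA preprocessing.
\end{theorem}

\noindent
Table~\ref{tab:summary} summarizes these results.

\begin{table}[h]
\centering
\caption{Strength of resolution with weakening and BVA, up to polynomial factors}
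\label{tab:summary}
\begin{tabular}{lcc}
\toprule
 & \textbf{Binary clauses only} & \textbf{Arbitrary clauses} \\ \midrule
BVA before the search & resolution & strictly between resolution and \ER \\
BVA during the search & resolution & \ER \\ \bottomrule
\end{tabular}
\end{table}

\subparagraph*{Scope.} As with other simulation theorems for CDCL, we prove that short runs exist, and we do not claim that current heuristics find them. Theorem~\ref{thm:i-er} uses weakening and Theorem~\ref{thm:i-cdcl} uses $\Sigma_n$. We do not know whether both can be avoided at once.

\subparagraph*{Proofs.} The main arguments are in the body of the paper, and the longer verifications are in the appendix.

\section{Preliminaries}

\subsection{Notation and Terminology}

We write $\n \ell$ for the negation of a literal $\ell$. A \emph{clause} is a set of literals containing no complementary pair, so tautologies are not clauses. Its \emph{width} is its number of literals, and $\square$ is the empty clause. A \emph{formula} $F$ is a set of clauses; $|F|$ is its number of clauses and $\|F\|$ is its total number of literal occurrences. An implication such as $a \land b \to c$ stands for the corresponding clause or clauses.

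A \emph{resolution} derivation adds clauses one at a time. Each new clause is either the \emph{resolvent} $A \lor B$ of earlier clauses $A \lor x$ and $B \lor \n x$, or a \emph{weakening} (superset) of an earlier clause using only existing variables. A \emph{refutation} is a derivation of $\square$. Weakening does not shorten refutations. Resolution derives every implied clause, so a clause implied by $O(1)$ clauses of width $O(1)$ can be derived from them in $O(1)$ steps. We call this \emph{local reasoning}.

An \emph{extension axiom} $z \leftrightarrow (a \land b)$ consists of the clauses $(\n z \lor a)$, $(\n z \lor b)$, and $(z \lor \n a \lor \n b)$, where $z$ is fresh and $a,b$ are literals on two distinct earlier variables. An \ER{} refutation of $F$ is a resolution refutation of $F$ together with a sequence of extension axioms. The \emph{size} of a derivation is its number of clauses, axioms included.

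\subsection{Proofs with BVA}

\begin{definition}[BVA Step]\label{def:bva}
Let $L$ be a set of literals on distinct variables (the \emph{rows}), and let $\D$ be a set of nonempty clauses not containing those variables (the \emph{columns}), with $|L|\cdot|\D| > |L| + |\D|$. Suppose a formula contains the \emph{grid} $L \bowtie \D := \{\ell \lor D \mid \ell \in L,\ D \in \D\}$. A \emph{BVA step} replaces the grid by
\[
\{\n y \lor \ell \mid \ell \in L\} \cup \{y \lor D \mid D \in \D\},
\]
where $y$ is a fresh variable. The \emph{width} of the step is the largest width of a clause in the grid.
\end{definition}

Up to the sign of $y$, this is the step of~\cite{PSH} with the restrictions used in practice~\cite{MHB}. The removed grid can be recovered by resolving on $y$.

\begin{example}
With $L = \{a,b\}$ and $\D = \{(c),(d),(e \lor f)\}$, a BVA step replaces six clauses by five, which say
\[
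\n c \lor \n d \lor (\n e \land \n f) \;\to\; y \;\to\; a \land b .
\]
If the left side is false and the right side is true, then $y$ is unconstrained.
\end{example}

\begin{definition}[Resolution with BVA]
A \RB{} derivation from $F$ is a sequence of steps, each of which adds a resolvent, adds a weakening, or is a BVA step. Its size is $|F|$ plus the number of clauses added. It is a \emph{preprocessing} derivation if its BVA steps precede all other steps.
\end{definition}

\section{Extended Resolution in Terms of BVA}\label{sec:er}

The goal of this section is to prove the following theorem.

\begin{theorem}[Formal version of Theorem~\ref{thm:i-er}]\label{thm:er}
Given an \ER{} refutation of size $S$ of a formula $F$ on $n$ variables, one can compute in polynomial time a \RB{} refutation of $F$ of size $O(n^4 + n\|F\| + nS)$. If $F$ has width at most $k$ and is conjoined with six unit clauses on fresh variables, then BVA steps of width at most $\max(k,3)$ suffice. Conversely, \ER{} polynomially simulates \RB.
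\end{theorem}

The plan is as follows. We stretch each variable $x$ into a chain $x^0 \to x^1 \to \dots \to x^T$ and think of the superscript as time. If no variable changes its value between two consecutive times, then we have two equivalent copies of every variable, and these let BVA state definitions without tautologies. We cannot name such a time in advance. However, each variable changes at most once, and BVA can build a counter that proves such a time exists.

Counting true variables to compensate for a missing negation goes back to Berkowitz's slice functions~\cite{Berk}, and Atserias, Galesi, and Pudl\'ak~\cite{AGP} used it for monotone proofs. Definitions that hold only under a guard literal appear in~\cite{YH}.

\subsection{Stretching the Variables}

We may assume that $n \ge 3$ and $\square \notin F$. We may also assume that $F$ has no unit clauses, since $(\ell)$ and the pair $(\ell \lor x)$, $(\ell \lor \n x)$ are derivable from each other. We first show that the size condition in Definition~\ref{def:bva} is not an obstacle.

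\begin{lemma}\label{lem:units}
Either $F$ has a resolution refutation of size $O(|F|)$, or \RB{} derives unit clauses $o_1,\dots,o_6$ on distinct fresh variables in $O(1)$ steps.
\end{lemma}

The proof is in Appendix~\ref{app:er}. From now on, we assume that we have these six unit clauses. The variables of $o_1,\dots,o_4$ are reserved for the next lemma.

\begin{lemma}\label{lem:pad}
Let $L$ be a nonempty set of literals on distinct variables, and let $\D$ be a possibly empty set of nonempty clauses not containing those variables. Suppose that each clause of $L \bowtie \D$ contains a clause that we have. Then, in $O(|L|(|\D|+1))$ steps and without losing any clause, we can derive $\n y \lor \ell$ for all $\ell \in L$ and $y \lor D$ for all $D \in \D$, where $y$ is fresh.
\end{lemma}
\begin{proof}
Add $o_1,o_2$ to the rows and $(o_3),(o_4)$ to the columns. Every clause of the enlarged grid is obtained by weakening. There are at least three rows and two columns, so a BVA step applies. Afterward, recover the grid by resolution.
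\end{proof}

Let $x_1,\dots,x_n$ be the variables of $F$, and let $T := 2n+3$.

\begin{lemma}\label{lem:stretch}
In $O(n\|F\|)$ steps, we can obtain distinct variables $x_i^t$ for $i \in [n]$ and $0 \le t \le T$, the clauses $x_i^t \to x_i^{t+1}$ for $t<T$, and, for every $t$, the formula $F^t$ that results from $F$ by renaming each $x_i$ to $x_i^t$.
\end{lemma}
\begin{proof}
Put $x_i^T := x_i$. We maintain a copy $F'$ of $F$, initially $F$ itself. For each $i$ and each $t = T-1,\dots,0$, apply Lemma~\ref{lem:pad} with
\[
L = \{x_i^{t+1}\}, \qquad \D = \{K \setminus \{x_i^{t+1}\} \mid K \in F',\ x_i^{t+1} \in K\},
\]
and call the fresh variable $x_i^t$. We obtain $x_i^t \to x_i^{t+1}$, and we obtain the clauses of $F'$ with the positive literal $x_i^{t+1}$ replaced by $x_i^t$. These form the new $F'$.

In the end, $F'$ has $x_i^0$ in place of $x_i$ and $\n{x_i^T}$ in place of $\n{x_i}$. Derive $x_i^0 \to x_i^t$ for $t>0$ and $x_i^t \to x_i^T$ for $t<T$ along the chains. Resolving these with $F'$ gives $F^t$.
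\end{proof}

\subsection{Computing with Intervals}

\begin{definition}[Interval]
An \emph{interval} is a pair $a = (a^-,a^+)$ of literals on distinct variables for which we have the clause $a^- \to a^+$. Its \emph{negation} is the interval $\neg a := (\n{a^+},\n{a^-})$. Intervals are \emph{disjoint} if they share no variable. Given a literal $\gamma$ on another variable, $a$ is \emph{tight modulo $\gamma$} if we have the clause $\gamma \lor \n{a^+} \lor a^-$.
\end{definition}

Note that $a$ is tight modulo $\gamma$ if and only if $\neg a$ is. The next lemma is our substitute for the extension rule.

\begin{lemma}\label{lem:gate}
Let $a$ and $b$ be disjoint intervals, and let $\circ \in \{\land,\lor\}$. In $O(1)$ steps, with BVA steps of width $3$, we can obtain an interval $y$ on fresh variables with
\[
a^- \circ b^- \;\to\; y^- \;\to\; y^+ \;\to\; a^+ \circ b^+ .
\]
We denote this interval by $a \circ b$.
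\end{lemma}
\begin{proof}
For $\land$, let $D := \n{a^-} \lor \n{b^-}$. The clauses $a^+ \lor D$ and $b^+ \lor D$ are weakenings of $a^- \to a^+$ and $b^- \to b^+$. Lemma~\ref{lem:pad} with $L = \{a^+,b^+\}$ and $\D = \{D\}$ gives $y^+$. Applying it again with $L = \{y^+\}$ and the same column gives $y^-$. For $\lor$, take $\neg(\neg a \land \neg b)$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $t<T$, and let $\gamma$ be a literal whose variable is not in any chain. If all the intervals $(x_i^t,x_i^{t+1})$ are tight modulo $\gamma$, then we can derive the unit clause $\gamma$ in $O(S)$ steps.
\end{lemma}
\begin{proof}
We assign pairwise disjoint intervals to the variables of the \ER{} refutation, starting with $(x_i^t,x_i^{t+1})$ for $x_i$. A negative literal receives the negated interval. For each extension axiom $z \leftrightarrow (a \land b)$ in turn, assign to $z$ the interval $a \land b$ from Lemma~\ref{lem:gate}.

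By induction, $a$ and $b$ are tight modulo $\gamma$. So, if $\gamma$ is false, then $a^- = a^+$ and $b^- = b^+$, which forces $z^- = z^+ = a^- \land b^-$. By local reasoning, we make $z$ tight modulo $\gamma$. We also derive the three clauses of the axiom, with each variable $v$ renamed to $v^-$ and with $\gamma$ added.

The same renaming turns $F$ into $F^t$, which we have. It maps distinct variables to literals on distinct variables, none of which is the variable of $\gamma$. Hence, we can replay the refutation with $\gamma$ added to every line.
\end{proof}

\subsection{Counting the Changes}

We use the intervals $(x_i^{2t},x_i^{2t+1})$ to count the variables that are true, and we reserve the intervals $(x_i^{2t+1},x_i^{2t+2})$ for Lemma~\ref{lem:tight}.

\begin{lemma}\label{lem:counter}
In $O(n^4)$ steps, we can obtain intervals $\theta_0,\dots,\theta_{n+1}$ that use no variable of the chains, together with the unit clauses $\theta_0^+$ and $\n{\theta_{n+1}^+}$ and the clauses
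\begin{equation}\label{eq:counter}
\theta_t^+ \land \n{x_j^{2t+1}} \land x_j^{2t+2} \;\to\; \theta_{t+1}^- \qquad (0 \le t \le n,\ j \in [n]).
\end{equation}
\end{lemma}
\begin{proof}[Proof sketch]
Use Lemma~\ref{lem:gate} to evaluate a monotone circuit for ``at least $t$ inputs are true'' on the intervals $(x_i^{2t},x_i^{2t+1})$, and let $\theta_t$ be its output. If $\theta_t^+$ holds, then at least $t$ variables are true at time $2t+1$. If one more is true at time $2t+2$, then $\theta_{t+1}^-$ holds. Appendix~\ref{app:er} gives the derivation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Apply Lemmas~\ref{lem:units}, \ref{lem:stretch}, and~\ref{lem:counter}. We derive $\theta_t^+$ for $t = 0,\dots,n+1$ in order, starting from the unit clause $\theta_0^+$. Suppose we have $\theta_t^+$ with $t \le n$. Resolving it with~\eqref{eq:counter} makes every interval $(x_j^{2t+1},x_j^{2t+2})$ tight modulo $\theta_{t+1}^-$. Lemma~\ref{lem:tight} then gives $\theta_{t+1}^-$, and hence $\theta_{t+1}^+$. Finally, $\theta_{n+1}^+$ and its negation give $\square$.

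The size bound follows from the lemmas, and every step is explicit. If six unit clauses are supplied, then Lemma~\ref{lem:units} is not needed. The remaining BVA steps have width at most $\max(k,2)$ in Lemma~\ref{lem:stretch} and width $3$ in Lemma~\ref{lem:gate}.

For the converse, as observed in~\cite{HGH}, \ER{} defines $y \leftrightarrow \bigwedge_{\ell \in L} \ell$ and derives each clause $y \lor D$ from the grid in $O(|L|)$ steps.
\end{proof}

\section{BVA Inside a CDCL Solver}\label{sec:cdcl}

We model CDCL with restarts as a sequence of \emph{rounds}. A round starts from the empty assignment and alternates between unit propagation and decisions. A decision assigns an unassigned variable, and it is allowed only when no clause is unit or falsified. As soon as a clause is falsified, the solver learns a clause and restarts; if no decision has been made, it has refuted the formula. The decisions and the order of propagation are chosen nondeterministically. Between rounds, the solver may apply BVA steps.

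A \emph{unique implication point} (UIP) is a literal that lies on every path from the last decision to the conflict in the implication graph. The first-UIP scheme resolves the falsified clause with the reasons of last-level literals, in reverse order of assignment, until only one literal of the last level remains. We use just one consequence of this definition:
\begin{quote}
$(\ast)$ Suppose the last decision is the only UIP, and every earlier-level literal in the falsified clause and in the reasons leading to it was assigned by a decision. Then the learned clause negates exactly those decisions and the last one.
\end{quote}
We also use the theorem of Pipatsrisawat and Darwiche~\cite{PD}: if a formula on $N$ variables has a resolution refutation of size $S$, then CDCL with any asserting learning scheme, such as first-UIP, can refute it in $\mathrm{poly}(N,S)$ rounds.

\begin{theorem}[Formal version of Theorem~\ref{thm:i-cdcl}]\label{thm:cdcl}
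There are formulas $\Sigma_n$ with $O(n)$ clauses of width at most $4$ such that, for every formula $F$ on $x_1,\dots,x_n$:
\begin{enumerate}
\item[(a)] $F \land \Sigma_n$ is satisfiable if and only if $F$ is, and every resolution refutation of $F \land \Sigma_n$ yields one of $F$ that is no larger.
\item[(b)] If $F$ has an \ER{} refutation of size $S$, then CDCL with first-UIP learning and BVA can refute $F \land \Sigma_n$ in $\mathrm{poly}(n,S)$ rounds and BVA steps. Each BVA step replaces six learned clauses by five.
\end{enumerate}
\end{theorem}

The difficulty is that BVA needs exact clauses, while the theorem of~\cite{PD} gives no control over which clauses are learned. Moreover, a clause cannot be learned once unit propagation already simulates it. We therefore design a gadget that reproduces itself: the clauses that BVA outputs for a gate are the ones the solver needs in order to learn the grid for the next gate.

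\subsection{A Layered Circuit}

Let $z_1,\dots,z_s$ be the extension variables of the refutation, in order. We compute them with a circuit of NOR gates in layers $0,\dots,2s+2$. From some layer onward, each literal $m$ is computed in every layer by two nodes, which we call \emph{$m$-nodes}.
\begin{itemize}
\item Each literal $m$ over $x_1,\dots,x_n$ starts in layer $1$. Its two nodes there have the same two inputs, which lie in layer $0$ and feed no other node.
\item If $z_k \leftrightarrow (a \land b)$, then $z_k$ starts in layer $2k+1$ and $\n{z_k}$ starts in layer $2k+2$. The inputs of a $z_k$-node in layer $2k+1$ or $2k+2$ are the first $\n a$-node and the first $\n b$-node of the previous layer.
\item The inputs of every other $m$-node are the two $\n m$-nodes of the previous layer.
\end{itemize}
There are $O((n+s)(s+1))$ nodes, each with at most two inputs and four outputs. Layers $0$ and $1$ depend only on $n$.

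Fix two disjoint palettes of $31$ colors, one for even layers and one for odd layers. We color the nodes so that \emph{any two nodes with a common neighbor have different colors}. In each of layers $0$ and $1$, give the two nodes belonging to each literal the first two colors of the palette. This is valid because both inputs of a node in layer $2$ belong to the same literal. Then color the other nodes greedily, which is possible because each node shares a neighbor with at most $30$ others.

\subsection{The Formula $\Sigma_n$}

The \emph{control variables} are $r$, $r'$, one variable $\alpha$ for each palette, and $\beta_c,\tau_c,\tau'_c$ for each color $c$. We write $\alpha_c$ for the variable of the palette containing $c$. The \emph{control clauses} are
\begin{align}
&\n{\beta_a} \lor \n{\beta_b} \lor \beta_c && \text{for distinct colors } a,b,c, \tag{C1}\\
&\n{\tau_d} \lor \n{\tau'_d} \lor \alpha_d && \text{for each color } d, \tag{C2}\\
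&\n{\tau_d} \lor \n{\tau'_d} \lor \n{\beta_e} \lor \rho && \text{for colors } c,d,e \text{ with } c \ne d, \text{ and } \rho \in \{\tau_c,\tau'_c\}. \tag{C3}
\end{align}

Each node $w$ is represented by two \emph{node variables} $w^0$ and $w^1$. If $w$ has color $c$ and inputs $u,v$, then the \emph{clauses of $w^i$} are the following, where $j = 1-i$:
\[
\underbrace{\n{w^i} \lor \n{u^i}, \quad \n{w^i} \lor \n{v^i}}_{\text{edges}}, \qquad
\underbrace{w^i \lor u^j \lor v^j \lor \tau_c, \quad w^i \lor u^j \lor v^j \lor \tau'_c}_{\text{triggers}}, \qquad
\underbrace{w^i \lor \n{\alpha_c} \lor \beta_c}_{\text{port}} .
\]
A variable in layer $0$ has only its port. To \emph{hide} a clause $C$ is to replace it by the four clauses that add to $C$ one literal of $r$ and one literal of $r'$. The formula $\Sigma_n$ consists of:
\begin{itemize}
\item the control clauses;
\item the clauses of all node variables in layers $0$ and $1$;
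\item the hidden unit clause $\n{\tau_c}$ for each color $c$; and
\item the hidden clauses of $w^0 \leftrightarrow m$ for each $m$-node $w$ in layer $1$.
\end{itemize}

\subsection{Learning a Grid}

The solver creates the remaining node variables layer by layer. Suppose the next one is $g^i$, where $g$ has color $c$ and inputs $u,v$, and let $j = 1-i$. The five clauses of $g^i$ are exactly the output of a BVA step on the grid
\begin{equation}\label{eq:grid}
\{\n{u^i},\ \n{v^i}\} \bowtie \{u^j \lor v^j \lor \tau_c,\ \ u^j \lor v^j \lor \tau'_c,\ \ \n{\alpha_c} \lor \beta_c\}.
\end{equation}

\begin{lemma}\label{lem:learn}
Assume that unit propagation does not refute $F$. Suppose the solver's clauses are $F$, $\Sigma_n$, the clauses of the node variables created so far, and some clauses of~\eqref{eq:grid}. Then any missing clause of~\eqref{eq:grid} can be learned in one round.
\end{lemma}
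\begin{proof}[Proof sketch]
By symmetry, consider the row $\n{u^i}$. Let $p,q$ be the inputs of $u$. Let $a,b,d,e$ be the colors of $p,q,u,v$, respectively, and let $\rho \in \{\tau_c,\tau'_c\}$. The two kinds of rounds are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
\textbf{Learned clause} & \textbf{Decisions} & \textbf{Last-level propagations} & \textbf{Conflict} \\ \midrule
$\n{u^i} \lor \n{\alpha_c} \lor \beta_c$ & $\alpha_c,\ \n{\beta_c},\ u^i$ & $\n{p^i},\ \n{q^i},\ \beta_a,\ \beta_b$ & (C1) \\[2pt]
$\n{u^i} \lor u^j \lor v^j \lor \rho$ & $\n\rho,\ \n{u^j},\ \n{v^j},\ u^i$ & $\n{p^i},\ \n{q^i},\ \tau_d,\ \tau'_d,\ \alpha_d,\ \beta_e$ & (C3) \\ \bottomrule
\end{tabular}
\end{center}
In both rounds, there are disjoint paths from $u^i$ to the conflict through $\n{p^i}$ and $\n{q^i}$, so $(\ast)$ applies. Appendix~\ref{app:cdcl} checks that no other clause interferes.
\end{proof}

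\begin{proof}[Proof of Theorem~\ref{thm:cdcl}]
For (a), substitute $m$ for the variables of the $m$-nodes in layer $1$, substitute $\n m$ for the variables of their inputs, and set all control variables to false. Every clause of $\Sigma_n$ becomes true or tautological, and $F$ is unchanged. This proves the first claim. It also proves the second, since substituting literals and constants into a resolution refutation does not increase its size.

For (b), we may assume that unit propagation does not refute $F$. By Lemma~\ref{lem:learn}, six rounds and one BVA step create the next node variable and leave no other learned clause behind. We create all node variables in this way. By~\cite{PD}, it now suffices to show that the resulting formula has a resolution refutation of size $\mathrm{poly}(n,S)$.

First derive the hidden clauses by resolving on $r$ and $r'$. Since $\tau_c$ is now false, the clauses of a node $w$ with inputs $u,v$ give
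\[
w^0 \;\to\; \n{u^0} \land \n{v^0} \;\to\; w^1 \;\to\; \n{u^1} \land \n{v^1} \;\to\; w^0 .
\]
Thus, $w^0$ and $w^1$ are both equivalent to $\n{u^0} \land \n{v^0}$. Identify $z_k$ with $w^0$, where $w$ is the first $z_k$-node in layer $2k+1$. Going through the layers and using local reasoning at each node, we derive that the variables of every $m$-node are equivalent to $m$, and we derive every extension axiom. Then we replay the \ER{} refutation.
\end{proof}

\section{Limitations of BVA}\label{sec:limits}

\subsection{Binary Clauses}

Let $X$ be a set of $n$ variables, and let $\Gamma$ be a 2-CNF formula that may contain further variables. A formula $G$ over $X$ is \emph{closed for $\Gamma$} if it contains every clause over $X$ of width at most $2$ that $\Gamma$ implies. We use a standard fact about implication graphs: every clause implied by $\Gamma$ has a subclause of width at most $2$ that is derivable from $\Gamma$ in $O(|\Gamma|)$ steps.

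\begin{lemma}\label{lem:project}
Let $G$ be closed for $\Gamma$, and let $E$ be a clause over $X$ of width at most $2$. If $E$ has a resolution derivation of size $S$ from $G \cup \Gamma$, then it has one of size $O(n^2S)$ from $G$.
\end{lemma}
\begin{proof}[Proof sketch]
Skip the lines implied by $\Gamma$. Replace each other line $C$ by the clause of all literals over $X$ that are false in every model of $\Gamma$ falsifying $C$. A resolution step then becomes $O(n^2)$ steps with binary clauses of $G$. The details are in Appendix~\ref{app:limits}.
\end{proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:i-binary}]\label{thm:binary}
Suppose a formula $F$ on $n$ variables has a \RB{} refutation of size $S$ in which every BVA step has width $2$. Then $F$ has a resolution refutation of size $O(n^4S)$.
\end{theorem}
\begin{proof}
Let $X$ be the variables of $F$. We go through the refutation and collect in $\Gamma$ the grids and outputs of all BVA steps so far. Then $|\Gamma| \le S$, and every clause seen so far has a resolution derivation of size at most $S$ from $F \cup \Gamma$. We maintain a formula $G \supseteq F$ over $X$ that is derived from $F$ and closed for $\Gamma$. Initially, $\Gamma = \varnothing$ and $G = F$.

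At a BVA step, let $\Gamma'$ be $\Gamma$ together with the grid. Let $E \notin G$ be a clause over $X$ of width at most $2$ that $\Gamma'$ implies. It has a derivation of size $O(S)$ from $\Gamma'$, and hence from $F \cup \Gamma$. By Lemma~\ref{lem:project}, we can derive it from $G$ in $O(n^2S)$ steps. Adding all such clauses makes $G$ closed for $\Gamma'$. It stays closed when we add the output of the step to $\Gamma'$, because every model of $\Gamma'$ extends to the output by setting $y := \bigwedge_{\ell \in L} \ell$.

Only $O(n^2)$ clauses are ever added to $G$. At the end, apply Lemma~\ref{lem:project} with $E = \square$.
\end{proof}

The lemma also covers encodings that BVA cannot construct, such as the product encoding of at-most-one (see~\cite{PSH}). We say that $\Gamma$ \emph{encodes} $\varphi$ if the models of $\varphi$ are exactly the restrictions of the models of $\Gamma$.

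\begin{corollary}
Let $F = H \cup \varphi$ have $n$ variables, where $\varphi$ is 2-CNF. Let $\Gamma$ be a 2-CNF encoding of $\varphi$ whose auxiliary variables do not occur in $F$. If $H \cup \Gamma$ has a resolution refutation of size $S$, then $F$ has one of size $O(n^2(S+|F|))$.
\end{corollary}
\begin{proof}
The formulas $\Gamma$ and $\varphi$ imply the same clauses over the variables of $F$. So we can make $F$ closed for $\Gamma$ in $O(n^2|F|)$ steps and apply Lemma~\ref{lem:project}.
\end{proof}

\subsection{Preprocessing}

The formula $\textsf{PHP}_n$ has a \emph{pigeon clause} $\bigvee_{h \in [n]} p_{i,h}$ for each $i \in [n+1]$, and the clauses $\n{p_{i,h}} \lor \n{p_{i',h}}$ for all $h$ and $i \ne i'$. It requires resolution refutations of size $2^{\Omega(n)}$~\cite{Haken}, and it has \ER{} refutations of polynomial size~\cite{Cook}.

Given a graph $G$ on $n$ vertices, the ordering principle $\textsf{OP}(G)$ has a variable $x_{u,v}$ for each ordered pair of distinct vertices. Its clauses, for distinct $u,v,w$, are
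\[
\n{x_{u,v}} \lor \n{x_{v,u}}, \qquad \n{x_{u,v}} \lor \n{x_{v,w}} \lor x_{u,w}, \qquad \textstyle\bigvee_{u \in N(v)} x_{u,v}.
\]
It has resolution refutations of size $O(n^3)$~\cite{Stal,SBI}. Let $\textsf{OP}^2(G)$ result from substituting a conjunction $x' \land x''$ for each variable $x$ and expanding into clauses. Segerlind, Buss, and Impagliazzo~\cite{SBI} proved that there are graphs $G_n$ of maximum degree $O(\log n)$ for which $\textsf{OP}^2(G_n)$ requires resolution refutations of size $2^{n^{\Omega(1)}}$. These formulas have polynomial size. Adding edges only weakens clauses, so we may assume that $G_n$ has minimum degree at least $2$.

\begin{theorem}[Formal version of Theorem~\ref{thm:i-pre}]\label{thm:pre}
The formulas $\textsf{OP}^2(G_n)$ have preprocessing refutations of polynomial size. Every preprocessing refutation of $\textsf{PHP}_n$ has size $2^{\Omega(n)}$, although $\textsf{PHP}_n$ has \RB{} refutations of polynomial size.
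\end{theorem}
\begin{proof}
Process the variables $x$ of $\textsf{OP}(G_n)$ one at a time. The clauses that contain $x'$ or $x''$ positively form a grid $\{x',x''\} \bowtie \D$. The columns are nonempty, and the transitivity clauses give $|\D| \ge n-2$. So, for $n \ge 5$, a BVA step applies and introduces a variable $y_x$.

After all these steps, each clause of $\textsf{OP}(G_n)$ is present with $y_x$ in place of $x$ and $\n{x'} \lor \n{x''}$ in place of $\n x$. Resolving with $y_x \to x'$ and $y_x \to x''$ yields $\textsf{OP}(G_n)$ on the variables $y_x$, which has a short refutation.

Now consider $\textsf{PHP}_n$. A grid has at least two rows, so each of its clauses shares a literal with another clause. A pigeon clause shares no literal with any other clause, and BVA steps on the other clauses preserve this property. Hence, every BVA step during preprocessing has width $2$, and the lower bound follows from Theorem~\ref{thm:binary} and~\cite{Haken}. The upper bound follows from Theorem~\ref{thm:er} and~\cite{Cook}.
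\end{proof}

\section{Discussion}

The strength of BVA depends on which clauses it is given. On binary clauses, where most of its compression is observed, it can shorten proofs by only a polynomial factor, although such a factor may matter in practice. On derived clauses of width three, it already reaches \ER. So a solver with BVA does not need a separate extension rule in order to go beyond resolution, and a superpolynomial lower bound for \RB{} would be one for \ER.

Our simulations also suggest that the number of clauses saved is a poor guide to the value of a step. Each step in Theorem~\ref{thm:cdcl} saves a single clause, yet together these steps can shorten a refutation exponentially.

\subparagraph*{Future directions.} The main question left open is whether CDCL with BVA simulates \ER{} on every formula without $\Sigma_n$. A first step would be to decide whether weakening can be removed from Theorem~\ref{thm:er}. It would also be interesting to know whether the greedy heuristics of~\cite{MHB,HGH} achieve an exponential speedup on some family, and to design heuristics that look for grids among learned clauses.

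\appendix

\section{Proofs from Section~\ref{sec:er}}\label{app:er}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
Suppose every clause of $F$ has at least $n-2$ literals. Then each clause is falsified by at most four assignments. As $F$ is unsatisfiable, $2^n \le 4|F|$, so the refutation that branches on all variables has size $O(|F|)$.

Otherwise, some clause $K \in F$ omits three variables $a,b,c$. Let $\D := \{K,\ K \lor c,\ K \lor \n c\}$. For any two rows on other variables, the grid consists of six proper weakenings of $K$, so we can add it and apply a BVA step. Do this with the rows $\{a,b\}$ to obtain $y_1$, with $\{\n a,b\}$ to obtain $y_2$, and with $\{y_1,y_2\}$ to obtain $y_3$. Then $y_3 \to y_1 \to a$ and $y_3 \to y_2 \to \n a$, so we derive the unit clause $\n{y_3}$. Repeat this six times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Let $\mathbf 1$ be the interval $(o_5,o_6)$, whose clause is a weakening of $o_6$. For $0 \le t \le n+1$, $0 \le i \le n$, and $0 \le k \le n+1$, define intervals $\theta_{t,i,k}$ as follows. Put $\theta_{t,i,0} := \mathbf 1$, put $\theta_{t,0,k} := \neg \mathbf 1$ for $k \ge 1$, and put
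\[
\theta_{t,i,k} := \theta_{t,i-1,k} \lor \bigl(\theta_{t,i-1,k-1} \land (x_i^{2t},x_i^{2t+1})\bigr) \qquad (i,k \ge 1).
\]
The operands of each operation are disjoint, so Lemma~\ref{lem:gate} applies. Let $\theta_t := \theta_{t,n,t}$. Then $\theta_0^+ = o_6$ is a unit clause that we have. For $i,k \ge 1$, local reasoning gives
\begin{align}
\theta^+_{t,i,k} &\;\to\; \theta^+_{t,i-1,k} \lor (\theta^+_{t,i-1,k-1} \land x_i^{2t+1}), \label{eq:up}\\
\theta^-_{t,i-1,k} \lor (\theta^-_{t,i-1,k-1} \land x_i^{2t}) &\;\to\; \theta^-_{t,i,k}. \label{eq:down}
\end{align}
By induction on $i$, \eqref{eq:up} gives the negation of $\theta^+_{t,i,k}$ whenever $k>i$. In particular, we obtain $\n{\theta_{n+1}^+}$.

Now fix $t \le n$, and write $A_{i,k} := \theta^+_{t,i,k}$, $B_{i,k} := \theta^-_{t+1,i,k}$, $a_i := x_i^{2t+1}$, and $b_i := x_i^{2t+2}$. We have $a_i \to b_i$. We use~\eqref{eq:up} for $A$ and $a$, and~\eqref{eq:down} for $B$ and $b$. First, we derive
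\begin{equation}\label{eq:mono}
A_{i,k} \to B_{i,k}
\end{equation}
by induction on $i$. For $k=0$, the conclusion is true, and for $i=0<k$, the hypothesis is false. Otherwise, \eqref{eq:mono} follows from~\eqref{eq:up}, \eqref{eq:down}, $a_i \to b_i$, and two instances for $i-1$.

Next, for $1 \le j \le i \le n$ and $0 \le k \le n$, we derive
\begin{equation}\label{eq:step}
A_{i,k} \land \n{a_j} \land b_j \;\to\; B_{i,k+1}
\end{equation}
by induction on $i$. Assume the left side.
\begin{itemize}
\item Let $i=j$. Then $A_{i-1,k}$ holds, either because $k=0$ or by~\eqref{eq:up} and $\n{a_i}$. So $B_{i-1,k}$ holds by~\eqref{eq:mono}. Together with $b_i$, this gives $B_{i,k+1}$.
\item Let $i>j$, and suppose that $A_{i-1,k}$ holds, as it does when $k=0$. Then the induction hypothesis gives $B_{i-1,k+1}$, and hence $B_{i,k+1}$.
\item Let $i>j$, and suppose that $A_{i-1,k}$ fails. Then $A_{i-1,k-1}$ and $a_i$ hold by~\eqref{eq:up}. The induction hypothesis gives $B_{i-1,k}$, and $b_i$ holds. So $B_{i,k+1}$ holds.
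\end{itemize}
Each instance follows by local reasoning, and there are $O(n^3)$ instances for each $t$. Taking $i=n$ and $k=t$ in~\eqref{eq:step} gives~\eqref{eq:counter}.
\end{proof}

\section{Proofs from Section~\ref{sec:cdcl}}\label{app:cdcl}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
We keep the notation of the proof sketch, and we call the clauses of~\eqref{eq:grid} that are already present \emph{pending}. By the coloring, $a,b,c$ are distinct colors of one palette, and $d,e$ belong to the other palette. Moreover, $g$ is the only neighbor of $u$ or $v$ that has color $c$.

The variables $r$ and $r'$ remain unassigned throughout, so hidden clauses are never unit or falsified. The variables of $F$ occur only in $F$ and in hidden clauses. Hence, after the initial unit propagation, $F$ plays no role.

\subparagraph*{The column $\n{\alpha_c} \lor \beta_c$.}
Deciding $\alpha_c$ propagates nothing. Next, decide $\n{\beta_c}$. The ports of color $c$ make all existing node variables of color $c$ true, and the edges make their neighbors false. If $\n{v^i} \lor \n{\alpha_c} \lor \beta_c$ is pending, then $v^i$ also becomes false. Thus, the true node variables have color $c$, and the false ones have colors in the other palette. Nothing else propagates, and there is no conflict:
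\begin{itemize}
\item An edge joins the two palettes. It is satisfied if either of its variables is assigned.
\item A port of a color $c' \ne c$ has $\beta_{c'}$ unassigned. In addition, its node variable is unassigned if $c'$ is in the palette of $c$, and $\alpha_{c'}$ is unassigned otherwise.
\item A trigger has an unassigned control literal. It also has a node variable in the palette of $c$, which is not false.
\item A pending clause in another column has an unassigned control literal, and its row literal is not false.
\item Each control clause is satisfied or has two unassigned literals.
\end{itemize}
The variables $p^i$ and $q^i$ are unassigned, since $a,b \ne c$ lie in the palette of $c$. So is $u^i$, since its only possible neighbor of color $c$ is $g^i$, which does not exist yet.

Decide $u^i$. Propagate $\n{p^i}$ and $\n{q^i}$ by the edges of $u^i$, and then $\beta_a$ and $\beta_b$ by the ports of $p^i$ and $q^i$. This falsifies $\n{\beta_a} \lor \n{\beta_b} \lor \beta_c$. No other clause is falsified during these steps. Indeed, no neighbor of $u^i$ is true, and all variables $\tau,\tau'$ are unassigned. The only false $\beta$ is $\beta_c$, and every port or pending clause containing it is already satisfied.

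The paths from $u^i$ through $\n{p^i},\beta_a$ and through $\n{q^i},\beta_b$ are disjoint, so $u^i$ is the only UIP. The earlier literals used are the decisions $\alpha_c$ and $\n{\beta_c}$. By $(\ast)$, the solver learns $\n{u^i} \lor \n{\alpha_c} \lor \beta_c$.

\subparagraph*{The column $u^j \lor v^j \lor \rho$.}
Decide $\n\rho$, $\n{u^j}$, and $\n{v^j}$. If $\n{v^i} \lor u^j \lor v^j \lor \rho$ is pending, then it propagates $\n{v^i}$. Thus, all assigned node variables are false and belong to $u$ or $v$. Nothing else propagates, and there is no conflict:
\begin{itemize}
\item An edge is satisfied if either of its variables is assigned.
\item Ports and pending clauses in the column $\n{\alpha_c} \lor \beta_c$ have two unassigned control literals. Every other pending clause has an unassigned control literal and a row literal that is not false.
\item A trigger of a node outside the layer of $g$ has two unassigned node variables.
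\item A trigger of a node $w$ in the layer of $g$ has its own node variable unassigned. It can be unit only if it contains $\rho$ and $w$ has inputs among $u,v$, which forces $w=g$. But the triggers of $g^i$ do not exist yet, and those of $g^j$ contain the unassigned variable $u^i$.
\item Each control clause is satisfied or has two unassigned literals.
\end{itemize}

Decide $u^i$. Propagate $\n{p^i}$ and $\n{q^i}$ by the edges of $u^i$, then $\tau_d$ and $\tau'_d$ by the triggers of $u^j$, then $\alpha_d$ by (C2), and then $\beta_e$ by the port of $v^j$, using $\alpha_e = \alpha_d$. This falsifies $\n{\tau_d} \lor \n{\tau'_d} \lor \n{\beta_e} \lor \rho$.

No other clause is falsified during these steps. An edge would need two true node variables, but only $u^i$ is true. No $\beta$ is false, which rules out ports, (C1), and pending clauses in the column $\n{\alpha_c} \lor \beta_c$. A falsified trigger would contain $\rho$ and so belong to a false variable of color $c$, and there is none. A pending clause containing $\rho$ is satisfied by $\n{v^i}$, and the remaining pending clauses have an unassigned control literal. Finally, no $\alpha$ is false, and $\beta_e$ is the only true $\beta$, which rules out (C2) and the other clauses of (C3).

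The paths from $u^i$ through $\n{p^i},\tau_d$ and through $\n{q^i},\tau'_d$ are disjoint, so $u^i$ is the only UIP. The earlier literals used are the decisions $\n\rho$, $\n{u^j}$, and $\n{v^j}$. By $(\ast)$, the solver learns $\n{u^i} \lor u^j \lor v^j \lor \rho$.
\end{proof}

\section{Proofs from Section~\ref{sec:limits}}\label{app:limits}

\begin{proof}[Proof of Lemma~\ref{lem:project}]
Call a clause \emph{open} if $\Gamma$ does not imply it. If $E$ is not open, then $E \in G$, so assume that $E$ is open. For an open clause $C$, let $\sigma(C)$ be the set of literals over $X$ that are false in every model of $\Gamma$ falsifying $C$. Since such a model exists, $\sigma(C)$ is a clause. Subclauses of open clauses are open, and $\sigma$ is monotone under inclusion. Moreover,
\begin{equation}\label{eq:sigma}
\sigma(C) = \sigma(\square) \cup \bigcup_{\ell \in C} \sigma(\ell).
\end{equation}
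To see this, let $m \in \sigma(C)$. If $m \in C$, then $m \in \sigma(m)$. Otherwise, $\Gamma$ implies the clause $C \lor \n m$, and hence a subclause of width at most $2$. That subclause contains $\n m$, because $C$ is open. This proves~\eqref{eq:sigma}.

We derive $\sigma(C)$ from $G$ for every open line $C$ of the given derivation. Clauses of $\Gamma$ are not open. If $C \in G$, then $C \subseteq \sigma(C)$. A weakening step is handled by monotonicity.

Now let $C$ be a resolvent on a variable $v$. At least one of $C \lor v$ and $C \lor \n v$ is open. Each of them contains a premise, so, if it is open, we obtain its image under $\sigma$ by weakening. If only one is open, then its image equals $\sigma(C)$, and we are done. If both are open, then by~\eqref{eq:sigma} we have the clauses
\[
\sigma(C) \cup P \quad\text{and}\quad \sigma(C) \cup Q, \qquad\text{where } P := \sigma(v) \setminus \sigma(C),\ \ Q := \sigma(\n v) \setminus \sigma(C).
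\]
Let $m \in P$ and $m' \in Q$. Every model of $\Gamma$ falsifies $v$ or $\n v$, so it falsifies $m$ or $m'$. We have $m \ne m'$, since otherwise $m \in \sigma(\square) \subseteq \sigma(C)$. Hence, either $m' = \n m$, or the clause $\n m \lor \n{m'}$ belongs to $G$.

For each $m \in P$, resolve $\sigma(C) \cup Q$ with these binary clauses to derive $\sigma(C) \lor \n m$. No tautology arises, because $m \notin \sigma(C) \cup Q$. Then resolve the results with $\sigma(C) \cup P$ to derive $\sigma(C)$. This takes $O(n^2)$ steps.

We end with $\sigma(E)$. By~\eqref{eq:sigma}, for each $m \in \sigma(E) \setminus E$, the formula $G$ contains $\n m$ or $\n m \lor \ell$ for some $\ell \in E$. Resolving with these clauses gives $E$.
\end{proof}

\end{document}
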